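\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\nb}{\nabla}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\hat D_0}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{The optimal range of $W^{1,p}$-solvability for elliptic equations
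with drifts in weak $L^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\Delta u+\dv(u\bb)=f$ and its dual on a bounded or exterior $C^1$-domain in $\R^n$, $n\ge3$, assuming only that $\|\bb\|_{L^{n,\infty}}\le M$ and $\dv\bb\ge0$. First, we prove unique solvability with gradient in $L^p$ for all $n'<p<n$. This removes the hypothesis $\dv\bb\in L^{n/2,\infty}$ from a theorem of Kim and Tsai, and our estimate has the optimal power of $M$. Next, on bounded domains, we show that the problem is well posed for $p\in(1,n)$ if and only if $p>n/(n-1+\al_\bb)$, where $\al_\bb$ is the H\"older exponent of the dual equation. We prove $\al_\bb\ge e^{-C(1+M)}$, and show by divergence-free examples that this is sharp up to the value of $C$. Finally, we solve the problem in the endpoint class $\nb u\in L^{n',\infty}$, $u\in L^{n/(n-2),\infty}$, which answers a question of Kim and Tsai, and we show that well-posedness fails at $p=n$.

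\emph{Keywords}: elliptic equations, critical drifts, gradient estimates, H\"older exponent

\emph{Mathematics Subject Classification (2020)}: 35J15, 35J25, 35B65
\end{abstract}

\section{Introduction}

Let $n\ge3$, and let $\Om\subset\R^n$ be a $C^1$-domain, either bounded or exterior; we count $\R^n$ as exterior. This paper concerns the Dirichlet problem
\begin{equation}\label{P}
Lu:=-\Delta u+\dv(u\bb)=\dv\FF\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
and the dual problem
\begin{equation}\label{D}
L^*v:=-\Delta v-\bb\cdot\nb v=\dv\GG\ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om .
\end{equation}
On exterior domains, solutions are also required to vanish at infinity.

For bounded $\Om$ and $\bb\in L^n$, Kim and Kim \cite{KK} solved \eqref{P} in $W^{1,p}_0(\Om)$ for $1<p<n$. For drifts in the larger space $L^{n,\infty}$, solvability can fail (Moscariello \cite{Mo}). A natural remedy is a sign condition, and our standing hypothesis is
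\begin{equation}\label{H}
\|\bb\|_{L^{n,\infty}(\Om)}\le M,\qquad \dv\bb\ge0\ \text{ in the sense of distributions in }\Om .
\end{equation}

Write $n'=n/(n-1)$. Under \eqref{H}, Kim and Tsai \cite[Theorem 2.1]{KT} solved \eqref{P} for $2\le p<n$, with a bound linear in $M$. They reached $n'<p<2$ under the further assumption
\begin{equation}\label{extra}
\dv\bb\in L^{n/2,\infty}(\Om).
\end{equation}
Still assuming \eqref{extra}, on bounded $C^{1,1}$-domains, they obtained a solution in $\bigcap_{p<n'}W^{1,p}_0$ for data in $\bigcap_{p<n'}L^p$. They left open whether $\FF\in L^{n',\infty}$ implies $\nb u\in L^{n',\infty}$ \cite[Remark 2.5]{KT}.

Kim, Phan and Tsai \cite{KPT} added a zeroth-order term and a locally small perturbation of the drift, but for $p<2$ they retain \eqref{extra} for the large part of the drift. Without \eqref{extra}, Kwon \cite{Kw} proved a $W^{1,2+\varepsilon}$-estimate for \eqref{D} by Gehring's lemma. Such estimates hold for wider classes of drifts, by Chernobai and Shilkin \cite{CS} and Kinzebulatov and Vafadar \cite{KV}. By duality, they reach exponents just below $2$ in \eqref{P}. Condition \eqref{extra} is a real restriction:

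\begin{example}
Let $a(r)=2^{k(n-2)}$ for $2^k\le r<2^{k+1}$, $k\in\mathbb Z$, and $\bb(x)=a(|x|)\,x/|x|^n$. Then $|\bb|$ is comparable to $1/|x|$, and $\dv\bb$ is a positive measure carried by the spheres $|x|=2^k$. So \eqref{H} holds, while \eqref{extra} fails in every neighborhood of the origin.
\end{example}

Our aim is to determine the range of $p$ under \eqref{H} alone. We outline the results and the methods.

First, we solve both problems for $n'<p<n$ (Theorem \ref{T1}). The new observation is that, for bounded $v$, the sign condition by itself allows us to write
\[
\bb\cdot\nb v=\dv\HH\quad\text{with}\quad|\HH|\le2\|v\|_\infty|\bb| .
\]
This gives an endpoint estimate at the exponent $n$. Interpolating it with the energy estimate yields the optimal power of $M$.

Next, on bounded domains, we go below $n'$ and find the exact threshold for each drift in terms of the H\"older exponent of $L^*$ (Theorem \ref{T2}). Passing from H\"older continuity to gradient integrability is an idea of \cite{KT}, where the Miranda--Nirenberg inequality is used, at the price of \eqref{extra} and a loss in the exponent. We use instead the potential estimate of Hedberg \cite{He} and Adams \cite{Ad}, which loses nothing. The endpoint question is then answered on bounded and exterior domains (Theorem \ref{T3}).

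Finally, we determine how small the H\"older exponent can be. That it is positive is known \cite{NU,KT}. We show that in the worst case it is exponentially small in $M$, and no smaller. For the lower bound we combine Moser's logarithmic estimate with the choice of a good sphere. Good spheres were used to prove local boundedness for drift equations by Kontovourkis \cite{Ko}; see also \cite{AD}. The matching example rests on the small spectral gap of a double-well weight. Guerra \cite{Gu} used that mechanism to show that the Bombieri--Giusti exponent for uniformly elliptic equations without drift is sharp. Divergence-free drifts with small H\"older exponents appear in F\"oldes and Phan \cite{FP}.

Section \ref{S2} states the results and Section \ref{S3} recalls standard tools. Sections \ref{S4} and \ref{S5} contain the $L^\infty$ and H\"older estimates. The solvability theorems are proved in Section \ref{S6}, and the counterexamples are built in Section \ref{S7}.

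\section{Main results}\label{S2}

We write $\|\cdot\|_{p,s}$ for the quasi-norm of the Lorentz space $L^{p,s}$, and $p^*=np/(n-p)$. Functions on $\Om$ are extended by zero. For $1<p<n$, $\D^{1,p}(\Om)\subset L^{p^*}(\Om)$ is the completion of $C_c^\infty(\Om)$ in the norm $\|\nb\cdot\|_p$. For bounded $\Om$ this is $W_0^{1,p}(\Om)$, and we then use the notation for all $1<p<\infty$. Put
\[
\cB(u,v)=\int_\Om(\nb u-u\bb)\cdot\nb v\,dx .
\]

\begin{definition}
A \emph{$p$-weak solution} of \eqref{P} is a function $u\in\D^{1,p}(\Om)$ with $\cB(u,\phi)=-\int\FF\cdot\nb\phi$ for all $\phi\in C_c^\infty(\Om)$. For $q>n'$, a \emph{$q$-weak solution} of \eqref{D} is a function $v\in\D^{1,q}(\Om)$ with $\cB(\phi,v)=-\int\GG\cdot\nb\phi$ for all such $\phi$. We say \emph{weak solution} when the exponent is $2$. A problem is \emph{well posed for $p$} if it has exactly one $p$-weak solution for every datum in $L^p(\Om;\R^n)$.
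\end{definition}

\begin{theorem}\label{T1}
Let $\Om$ be a bounded or exterior $C^1$-domain, let $\bb$ satisfy \eqref{H}, and let $n'<p<n$. Then \eqref{P} is well posed for $p$, \eqref{D} is well posed for $p'$, and
\begin{equation}\label{main}
\|\nb u\|_p\le C(1+M)^{\theta(p)}\|\FF\|_p,\qquad
\|\nb v\|_{p'}\le C(1+M)^{\theta(p)}\|\GG\|_{p'},
\end{equation}
where $C=C(n,p,\Om)$ and $\theta(p)=\dfrac{n|p-2|}{(n-2)p}<1$.
\end{theorem}

To go below $n'$, let $\Om$ be bounded or equal to $\R^n$. Fix $R_0$ such that $|B_r(x)\setminus\Om|\ge\frac14|B_r|$ for $x\in\partial\Om$ and $r\le R_0$, with $R_0=\infty$ for $\R^n$. A ball of radius at most $R_0$ is \emph{admissible} if it lies in $\Om$ or is centered on $\partial\Om$.

\begin{definition}
A \emph{local solution} in a ball $B$ is a bounded $w\in W^{1,2}(B)$ that vanishes a.e.\ outside $\Om$ and satisfies $\cB(\psi,w)=0$ for all $\psi\in W_0^{1,2}(\Om\cap B)$. The \emph{H\"older exponent} $\al_\bb$ is the supremum of those $\al\in[0,1]$ for which there is a constant $C$ such that
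\begin{equation}\label{osc}
\osc_{B_\rho(x)}w\le C(\rho/R)^\al\osc_{B_R(x)}w\qquad(0<\rho<R)
\end{equation}
for every admissible ball $B_R(x)$ and every local solution $w$ in it. We set
\[
p_\bb=\frac n{n-1+\al_\bb}.
\]
\end{definition}

\begin{theorem}\label{T2}
Let $\Om$ be a bounded $C^1$-domain and let $\bb$ satisfy \eqref{H}.
\begin{enumerate}[(i)]
\item For $1<p<n$, the following are equivalent: \eqref{P} is well posed for $p$; \eqref{D} is well posed for $p'$; $p>p_\bb$.
\item There is $C_0=C_0(n)$ such that $\al_\bb\ge\al_0:=e^{-C_0(1+M)}$.
\end{enumerate}
In particular, \eqref{P} is well posed for $n/(n-1+\al_0)<p<n$, a range that contains $n'$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\Om$ be a $C^1$-domain and let $\bb$ satisfy \eqref{H}.
\begin{enumerate}[(i)]
\item If $\Om$ is bounded, $p_\bb<p<n$ and $1\le s\le\infty$, then the solutions given by Theorem \ref{T2} satisfy
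\[
\|u\|_{p^*,s}+\|\nb u\|_{p,s}\le C\|\FF\|_{p,s},\qquad\|\nb v\|_{p',s}\le C\|\GG\|_{p',s}.
\]
\item Let $\Om$ be bounded or exterior, and let $\FF\in L^{n',\infty}(\Om;\R^n)$. There is exactly one distributional solution of \eqref{P} with zero trace such that $u\in L^{n/(n-2),\infty}$ and $\nb u\in L^{n',\infty}$. It satisfies
\[
\|u\|_{n/(n-2),\infty}+\|\nb u\|_{n',\infty}\le C\|\FF\|_{n',\infty}.
\]
\end{enumerate}
The constants are independent of the data.
\end{theorem}

\begin{corollary}\label{C4}
Let $\Om$ be a bounded $C^{1,1}$-domain, let $\bb$ satisfy \eqref{H}, and let $1<r<n/(2-\al_\bb)$. For $g\in L^r(\Om)$, the $r^*$-weak solution of $L^*v=g$ satisfies $\|v\|_{W^{2,r}}\le C\|g\|_r$.
\end{corollary}

\begin{remark}
In Theorems \ref{T2} and \ref{T3}, the constants depend on $\bb$ only through $M$ as long as $p>n/(n-1+\al_0)$. On an exterior domain other than $\R^n$, the range in Theorem \ref{T1} cannot be extended downwards: already for $\bb=0$, solutions with smooth compactly supported data generally have $\nb u\notin L^{n'}$ at infinity. Theorem \ref{T3}(ii) is the natural substitute. Its uniqueness part was proved under \eqref{extra} on $C^{1,1}$-domains in \cite[Theorems 2.4, 2.5]{KT}.
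\end{remark}

The last theorem shows that the bound and both ends of the range are optimal.

\begin{theorem}\label{T5}
Let $\Om$ be any bounded $C^1$-domain.
\begin{enumerate}[(i)]
\item For no $p\in(n',n)$ can $\theta(p)$ in \eqref{main} be replaced by a smaller number.
\item There are $c_0,M_0>0$, depending only on $n$, with the following property. For every $M\ge M_0$ there is a divergence-free $\bb$ satisfying \eqref{H} with $\al_\bb\le e^{-c_0M}$. For this drift, \eqref{P} with $\FF=0$ has a nonzero solution that lies in $W_0^{1,p}$ for all $1<p\le n/(n-1+e^{-c_0M})$.
\item For every $M>0$ there are $\bb$ satisfying \eqref{H} and $\FF\in C_c^\infty(\Om;\R^n)$ such that the weak solution of \eqref{P} is discontinuous and does not belong to $W^{1,n}(\Om)$. Hence there is no $p$-weak solution for any $p\ge n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) shows that the H\"older regularity for \eqref{P} discussed in \cite[Remark 5.1]{KT} is false. We do not determine the best values of $c_0$ and $C_0$. Our arguments are scalar, and do not address the question on the linearized Navier--Stokes system raised in \cite{KT}.
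\end{remark}

\section{Preliminaries}\label{S3}

\subsection{Lorentz spaces and basic estimates}

We use freely H\"older's inequality in Lorentz spaces, the duality $(L^{n,1})^*=L^{n',\infty}$, the bound $I_1:L^{r,s}\to L^{r^*,s}$ for the Riesz potential ($1<r<n$), and the boundedness of the maximal operator $\cM$ on $L^{r,\infty}$ ($r>1$); see \cite{Gr}. We also use
\[
\|f\|_{L^r(E)}\le C|E|^{1/r-1/p}\|f\|_{p,\infty}\qquad(r<p).
\]

Let $\cN h=\nb\Delta^{-1}h$ in $\R^n$, so that $\dv\cN h=h$ and $|\cN h|\le CI_1|h|$. If $h$ is supported in a fixed ball, then $h\in L^r$ for all $r<n$ whenever $h\in L^{n,\infty}$, and therefore
\begin{equation}\label{N}
\|\cN h\|_{q,s}\le C\|h\|_{n,\infty}\qquad(n'<q<\infty,\ 1\le s\le\infty).
\end{equation}

By \cite[Lemma 3.6]{KT}, hypothesis \eqref{H} gives
\begin{equation}\label{basic}
\|u\bb\|_p\le C(n,p)M\|\nb u\|_p\quad(u\in\D^{1,p},\ 1<p<n),\qquad
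\int u\bb\cdot\nb u\le0\quad(u\in\D^{1,2}).
\end{equation}
Thus $\cB$ is bounded on $\D^{1,p}\times\D^{1,p'}$ whenever $1<p<n$ and both spaces are defined. If $L^*v=\dv\GG$ and $\eta$ is smooth, then
\begin{equation}\label{cut}
L^*(\eta v)=\dv(\eta\GG-2v\nb\eta)+v\Delta\eta-v\bb\cdot\nb\eta-\GG\cdot\nb\eta .
\end{equation}

The next lemma is the restricted weak type Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gr}, extended from simple functions by Fatou's lemma.

\begin{lemma}\label{Mar}
Let $T$ be a bounded linear operator on $L^2(\Om;\R^n)$ and $1<p_0<p_1<\infty$. Suppose that $\|T\FF\|_{p_i,\infty}\le M_i|E|^{1/p_i}$, $i=0,1$, whenever $E$ is bounded and $|\FF|\le1_E$. If $0<\theta<1$, $1/p=(1-\theta)/p_0+\theta/p_1$ and $1\le s<\infty$, then
\[
\|T\FF\|_{p,s}\le C(n,p_0,p_1,p,s)M_0^{1-\theta}M_1^\theta\|\FF\|_{p,s}\qquad(\FF\in L^2\cap L^{p,s}).
\]
\end{lemma}

\subsection{The Calder\'on--Zygmund estimates}

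On a bounded $C^1$-domain, $\Delta:W_0^{1,q}\to W^{-1,q}$ is an isomorphism for $1<q<\infty$ \cite[Theorem 1.1]{JK}.

\begin{lemma}\label{CZ}
Let $z\in\D^{1,2}(\Om)$ satisfy $-\Delta z=\dv\HH$ in $\Om$.
\begin{enumerate}[(i)]
\item If $\Om$ is bounded or $\R^n$, then $\|\nb z\|_{q,\infty}\le C\|\HH\|_{q,\infty}$ for $1<q<\infty$, with $C$ locally bounded in $q$.
\item If $\Om$ is bounded or exterior, then $\|\nb z\|_{n,\infty}\le C(n,\Om)(\|\HH\|_{n,\infty}+\|z\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by real interpolation from the result just quoted or, on $\R^n$, from the boundedness of the Riesz transforms and Liouville's theorem. For (ii), let $\Om$ be exterior and take $\eta\in C_c^\infty(B_R)$ equal to $1$ near $\R^n\setminus\Om$. By \eqref{cut} with $\bb=0$ and by \eqref{N}, the Laplacians of $\eta z$ and $(1-\eta)z$ are divergences of fields whose $L^{n,\infty}$-norms are at most $C(\|\HH\|_{n,\infty}+\|z\|_\infty)$. Apply (i) on $\Om\cap B_R$ and on $\R^n$, respectively.
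\end{proof}

\section{Boundedness of weak solutions and the drift term}\label{S4}

The first lemma is a variant of \cite[Lemmas 4.1, 4.2]{KT}, with the dependence on the datum that interpolation requires. For related bounds with data in $L^{n,1}$, see \cite{Sa}.

\begin{lemma}\label{bdd}
Assume \eqref{H} and let $U\subset\Om$ be open. For $\FF\in L^2(U;\R^n)$, problem \eqref{P} on $U$ has a unique weak solution, and $\|\nb u\|_2\le\|\FF\|_2$. If $|\FF|\le1_E$ with $|E|<\infty$, then $\|u\|_\infty\le C(n)|E|^{1/n}$. The same statements hold for \eqref{D}.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{basic} and the Lax--Milgram theorem. Let $|\FF|\le1_E$, $k>0$, $u_k=(u-k)^+$ and $A_k=\{u>k\}$. For $\phi\in C_c^\infty(U)$,
\[
\int\phi\,\bb\cdot\nb(\phi-k)^+=\frac12\int\bb\cdot\nb\big((\phi^+)^2-k^2\big)^+\le0 .
\]
Letting $\phi\to u$ in $\D^{1,2}(U)$ and using \eqref{basic}, we get $\int u\bb\cdot\nb u_k\le0$. Testing the equation with $u_k$ therefore gives $\|\nb u_k\|_2\le|A_k|^{1/2}$. By Sobolev's inequality,
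\[
|A_h|\le C(h-k)^{-2^*}|A_k|^{n/(n-2)}\qquad(h>k).
\]
Stampacchia's iteration lemma \cite[Lemme 4.1]{St} yields $u\le k+C|A_k|^{1/n}$. Take $k=|E|^{1/n}$. Since $\|u\|_{2^*}\le C|E|^{1/2}$, Chebyshev's inequality gives $|A_k|\le C|E|$. Hence $u\le C|E|^{1/n}$, and the same holds for $-u$.

For \eqref{D}, the drift term is $\int v_k\bb\cdot\nb v=\int v_k\bb\cdot\nb v_k\le0$ with $v_k=(v-k)^+$, and the rest is unchanged.
\end{proof}

The following lemma takes the place of \eqref{extra}.

\begin{lemma}\label{key}
Let $\bb\in L^2_{\rm loc}(\Om;\R^n)$ with $\dv\bb\ge0$, and let $v\in W^{1,2}_{\rm loc}(\Om)\cap L^\infty(\Om)$. Then $\bb\cdot\nb v=\dv\HH$ in $\Om$ for a vector field $\HH$ with $|\HH|\le2\|v\|_\infty|\bb|$ a.e.
\end{lemma}

\begin{proof}
Let $m=\|v\|_\infty$, and let $\phi\ge0$ be Lipschitz with compact support in $\Om$. The functions $(m\pm v)\phi$ are nonnegative, compactly supported, and in $W^{1,2}$. By mollification, $\int\bb\cdot\nb((m\pm v)\phi)\le0$. Thus
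\[
\pm\int\phi\,\bb\cdot\nb v\le-\int(m\pm v)\,\bb\cdot\nb\phi\le2m\int|\bb||\nb\phi| .
\]
For arbitrary $\phi\in C_c^\infty(\Om)$, apply this to $\phi^+$ and $\phi^-$ to get $|\int\phi\,\bb\cdot\nb v|\le2m\int|\bb||\nb\phi|$. So $\nb\phi\mapsto\int\phi\,\bb\cdot\nb v$ is a functional of norm at most $2m$ on a subspace of $L^1(\Om,|\bb|\,dx;\R^n)$. By the Hahn--Banach theorem it has the form $-\int\mathbf h\cdot\nb\phi\,|\bb|\,dx$ with $|\mathbf h|\le2m$. Take $\HH=|\bb|\mathbf h$.
\end{proof}

For data in $L^2(\Om;\R^n)$, let $S\FF=\nb u$ and $S^*\GG=\nb v$, where $u$ and $v$ are the weak solutions. These operators are contractions of $L^2$, and they are adjoint:
\begin{equation}\label{adj}
\int S\FF\cdot\GG=-\cB(u,v)=\int\FF\cdot S^*\GG .
\end{equation}

\section{Global H\"older regularity with an explicit exponent}\label{S5}

In this section $\Om$ is bounded or $\R^n$, and \eqref{H} is assumed. A \emph{subsolution} in a ball $B$ is a bounded nonnegative $y\in W^{1,2}(B)$ that vanishes a.e.\ outside $\Om$ and satisfies $\cB(\psi,y)\le0$ for all nonnegative $\psi\in W_0^{1,2}(\Om\cap B)$.

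We use two standard facts. First, a function in $W_0^{1,2}(B)$ that vanishes a.e.\ outside $\Om$ belongs to $W_0^{1,2}(\Om\cap B)$. Second, let $w$ be a local solution or a subsolution, and let $\Phi\ge0$ be convex, nondecreasing and Lipschitz on an interval containing its range. If $\Phi(w)=0$ in $B\setminus\Om$, then $\Phi(w)$ is a subsolution. For smooth $\Phi$ one tests with $\Phi'(w)\psi$, and the general case follows by approximation.

\subsection{A growth lemma}

Fix $t=n-\frac12$, so that $t>n-1\ge2$ and $2t'<2^*$. For a ball $B$ of radius $r$ let
\[
\Lambda(B)=r\Big(\frac1{|B|}\int_B|\bb|^t\Big)^{1/t}.
\]
Since $t<n$, we always have $\Lambda(B)\le C(n)M$.

\begin{lemma}\label{loc}
Let $y$ be a subsolution in $B=B_r(x)$, with $\Lambda(B)\le\Lambda$. Then
\begin{equation}\label{cac}
\int|\nb(\eta y)|^2\le\int y^2\big(|\nb\eta|^2+\eta|\bb||\nb\eta|\big)\qquad(0\le\eta\in C_c^\infty(B)),
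\end{equation}
and
\[
\sup_{B_{r/2}(x)}y\le C(n,\Lambda)\Big(\frac1{|B|}\int_By^{2t'}\Big)^{1/(2t')}.
\]
\end{lemma}

\begin{proof}
Test with $\eta^2y$, and use
\[
\nb y\cdot\nb(\eta^2y)=|\nb(\eta y)|^2-y^2|\nb\eta|^2,\qquad
\eta^2y\,\nb y=\eta y\,\nb(\eta y)-\eta y^2\nb\eta .
\]
With \eqref{basic} this gives \eqref{cac}. By scaling let $B=B_1$. H\"older's and Sobolev's inequalities then give
\[
\|y\|_{L^{2^*}(B_{r_1})}\le\frac{C(1+\Lambda)^{1/2}}{r_2-r_1}\|y\|_{L^{2t'}(B_{r_2})}\qquad(\tfrac12\le r_1<r_2\le1).
\]
Let $\chi=2^*/(2t')>1$. Apply this inequality to the subsolutions $y^{\chi^j}$ with $r_2=\frac12+2^{-j-1}$ and $r_1=\frac12+2^{-j-2}$, and iterate over $j\ge0$.
\end{proof}

\begin{lemma}\label{growth}
Let $w\le1$ be a subsolution in $B_{2R}(x_0)$ that vanishes on at least a quarter of $B_R(x_0)$. Then $w\le1-e^{-C(n)(1+M)}$ in $B_R(x_0)$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $R=1$. All constants depend only on $n$. For $\delta>0$ consider the subsolution
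\[
z=\Phi(w),\qquad\Phi(s)=\log\frac{1+\delta}{1+\delta-s}.
\]

\emph{Step 1: the logarithmic estimate.} For $0\le\eta\in C_c^\infty(B_2)$, test the inequality for $w$ with $\eta^2(\Phi'(w)-\Phi'(0))$. Since $\Phi''=(\Phi')^2$ and $0\le\Phi'(w)-\Phi'(0)\le\Phi'(w)$, we obtain
\[
\|\eta\nb z\|_2\le2\|\nb\eta\|_2+\|\eta\bb\|_2 .
\]
Hence, whenever $B_{2\rho}(x)\subset B_2$,
\begin{equation}\label{log}
\rho\Big(\frac1{|B_\rho|}\int_{B_\rho(x)}|\nb z|^2\Big)^{1/2}\le C\big(1+\Lambda(B_{2\rho}(x))\big).
\end{equation}
Also $\|\nb z\|_{L^2(B_{7/4})}\le C(1+M)$. As $z$ vanishes on a quarter of $B_1$, Poincar\'e's inequality gives
\begin{equation}\label{mean}
\int_{B_{7/4}}z\le C(1+M).
\end{equation}

\emph{Step 2: a good sphere.} The measure $\nu(I)=\int_{\{y\in B_2:\,|y|\in I\}}|\bb|^t$ on $\R$ has mass at most $CM^t$. By the weak $(1,1)$ inequality for the maximal function of $\nu$, there is $r\in(1,\frac32)$ such that $\nu((r-\rho,r+\rho))\le CM^t\rho$ for all $\rho>0$. Therefore
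\begin{equation}\label{good}
\Lambda(B_\rho(x))\le CM\rho^\sigma\quad\text{for }|x|=r,\ \rho\le\tfrac12,\qquad\text{where }\sigma=1-\frac{n-1}t>0 .
\end{equation}

\emph{Step 3: a bound near this sphere.} Fix $x$ with $|x|=r$. Let $\rho_j=2^{-j-2}$, and let $m_j\ge0$ be the mean of $z$ over $B_{\rho_j}(x)$. By \eqref{mean}, $m_0\le C(1+M)$. By Poincar\'e's inequality, \eqref{log} and \eqref{good},
\[
|m_{j+1}-m_j|\le C(1+M\rho_j^\sigma).
\]
Let $J\ge0$ be the first index with $M\rho_J^\sigma\le1$. Then $J\le C\log(2+M)$, and summation gives $m_J\le C(1+M)$.

On $B_{\rho_J}(x)$ we have $\Lambda\le C$. Apply Lemma \ref{loc} there to the subsolution $(z-m_J)^+$. By the Sobolev--Poincar\'e inequality and \eqref{log}, we get $z\le m_J+C$ in $B_{\rho_J/2}(x)$. Thus $z\le k:=C(1+M)$ in a neighborhood of $\partial B_r$.

\emph{Step 4: the maximum principle.} By Step 3, $\psi=(z-k)^+1_{B_r}$ belongs to $W_0^{1,2}(\Om\cap B_2)$. Testing the inequality for $z$ with $\psi$ gives $\int|\nb\psi|^2\le\int\psi\bb\cdot\nb\psi\le0$. So $z\le k$ in $B_1$, which implies $1+\delta-w\ge e^{-k}$. Let $\delta\to0$.
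\end{proof}

\subsection{H\"older and Morrey estimates}

\begin{proposition}\label{hol}
Estimate \eqref{osc} holds with $C=2$ and $\al=e^{-C_0(n)(1+M)}$.
\end{proposition}

\begin{proof}
Let $w$ be a nonconstant local solution in an admissible ball $B_{2R}$, with oscillation $\omega$ and $m=\frac12(\sup w+\inf w)$. At least one of the functions $2(w-m)^+/\omega$ and $2(m-w)^+/\omega$ satisfies the hypotheses of Lemma \ref{growth}. Indeed, if $B_{2R}\subset\Om$, one of them vanishes on half of $B_R$. If the center is on $\partial\Om$, take the first when $m\ge0$ and the second otherwise; it vanishes on $B_{2R}\setminus\Om$. Hence
\[
\osc_{B_R}w\le\big(1-\tfrac12e^{-C(1+M)}\big)\osc_{B_{2R}}w .
\]
Iterate, and note that $-\log_2(1-s)\ge s$ for $0\le s<1$.
\end{proof}

\begin{lemma}\label{mor}
Let $2<q<n/(1-\al_\bb)$, let $\GG$ be bounded with bounded support, and let $v$ be the weak solution of \eqref{D}. Then, with $C$ independent of $\GG$,
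\[
\int_{B_\rho(x)}|\nb v|^2\le C\rho^{n-2n/q}\|\GG\|_q^2\qquad(x\in\overline\Om,\ \rho>0).
\]
\end{lemma}

\begin{proof}
Choose $\al>\max(0,1-n/q)$ for which \eqref{osc} holds. Let $w$ be a local solution in an admissible ball $B_R=B_R(x)$. For interior balls we may subtract constants from $w$, and for boundary balls $w$ vanishes on a quarter of each concentric ball. So Lemma \ref{loc}, applied to positive and negative parts, and the Sobolev--Poincar\'e inequality give, for $\rho\le R/4$,
\[
\int_{B_\rho}|\nb w|^2\le C\rho^{n-2}\Big(\osc_{B_{2\rho}}w\Big)^2,\qquad
\Big(\osc_{B_{R/2}}w\Big)^2\le CR^{2-n}\int_{B_R}|\nb w|^2 .
\]
Together with \eqref{osc}, these yield
\[
\int_{B_\rho}|\nb w|^2\le C(\rho/R)^{n-2+2\al}\int_{B_R}|\nb w|^2\qquad(\rho\le R).
\]

Let $z$ be the weak solution of \eqref{D} on $\Om\cap B_R$. By Lemma \ref{bdd}, $v$ and $z$ are bounded and $\int|\nb z|^2\le\int_{B_R}|\GG|^2$. Since $w=v-z$ is a local solution,
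\[
\int_{B_\rho}|\nb v|^2\le C(\rho/R)^{n-2+2\al}\int_{B_R}|\nb v|^2+CR^{n-2n/q}\|\GG\|_q^2 .
\]
Here $n-2n/q<n-2+2\al$. Put $\Psi(x,\rho)=\rho^{2n/q-n}\int_{B_\rho(x)}|\nb v|^2$. The standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} gives
\begin{equation}\label{it}
\Psi(x,\rho)\le C\big(\Psi(x,R)+\|\GG\|_q^2\big)\qquad(\rho\le R,\ B_R(x)\text{ admissible}).
\end{equation}

If $\Om=\R^n$, let $R\to\infty$. If $\Om$ is bounded, the claim for $\rho\ge R_0$ follows from $\|\nb v\|_2\le C\|\GG\|_q$. By \eqref{it} it then holds for all $x\in\partial\Om$ and all $\rho$. For $x\in\Om$, let $x'$ be a nearest boundary point and $d=|x-x'|$. If $\rho\ge d$, use $B_\rho(x)\subset B_{2\rho}(x')$. In the remaining case $\rho<\min(d,R_0)$, use \eqref{it} with $R=\min(d,R_0)$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}\label{S6}

\subsection{The range $n'<p<n$}

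\begin{proof}[Proof of Theorem \ref{T1}]
Let $|\FF|,|\GG|\le1_E$ with $E$ bounded, and let $u,v$ be the weak solutions. By Lemma \ref{bdd}, both are bounded by $C|E|^{1/n}$. By Lemma \ref{key},
\[
-\Delta u=\dv(\FF-u\bb),\qquad-\Delta v=\dv(\GG+\HH),\qquad|u\bb|+|\HH|\le C|E|^{1/n}|\bb| .
\]
Lemma \ref{CZ}(ii) therefore gives
\[
\|S\FF\|_{n,\infty}+\|S^*\GG\|_{n,\infty}\le C(1+M)|E|^{1/n}.
\]
Since $S$ and $S^*$ are contractions of $L^2$, Lemma \ref{Mar} with $p_0=2$ and $p_1=n$ shows that their $L^p$-norms on $L^2\cap L^p$ are at most $C(1+M)^{\theta(p)}$ for $2\le p<n$. By \eqref{adj} and $\theta(p')=\theta(p)$, the same holds for $n'<p<2$.

A function $u\in\D^{1,2}$ with $\nb u\in L^p$ belongs to $\D^{1,p}$. Indeed, $u-c\in L^{p^*}(\R^n)$ for some constant $c$, which vanishes because $u\in L^{2^*}$, and $u$ has zero trace; see \cite[Section 2]{KT}. Thus both problems have solutions satisfying \eqref{main} for data in $L^2\cap L^p$ and $L^2\cap L^{p'}$, respectively. By density and \eqref{basic}, the same is true for all data.

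Let $u$ be a $p$-weak solution with $\FF=0$. For $\GG\in L^{p'}$, let $v$ be a $p'$-weak solution of \eqref{D}. As $\cB$ is bounded on $\D^{1,p}\times\D^{1,p'}$, we have $\int\GG\cdot\nb u=-\cB(u,v)=0$. Hence $u=0$. Uniqueness for \eqref{D} follows in the same way.
\end{proof}

\subsection{The exact range on bounded domains}

\begin{proposition}\label{high}
Let $\Om$ be bounded or $\R^n$, assume \eqref{H}, and let $2<q<n/(1-\al_\bb)$ and $1\le s<\infty$. Then $\|S^*\GG\|_{q,s}\le C\|\GG\|_{q,s}$ for $\GG\in L^2\cap L^{q,s}$.
\end{proposition}

\begin{proof}
The range of $q$ is open. By Lemma \ref{Mar}, it is therefore enough to show $\|\nb v\|_{q,\infty}\le C\|\GG\|_q$ for bounded $\GG$ with bounded support. Let $h=\bb\cdot\nb v$, so that $-\Delta v=\dv(\GG+\cN h)$. By Lemma \ref{mor} and $\|\bb\|_{L^2(B_\rho(x))}\le CM\rho^{n/2-1}$,
\[
\int_{B_\rho(x)}|h|\le C\rho^{n-1-n/q}\|\GG\|_q\qquad(x\in\Om,\ \rho>0).
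\]
Following Hedberg and Adams, we split the potential at distance $\rho$ and sum over dyadic annuli:
\[
I_1|h|(x)\le C\rho\,\cM h(x)+C\rho^{-n/q}\|\GG\|_q .
\]
Optimizing in $\rho$ gives
\begin{equation}\label{hed}
|\cN h|\le C\|\GG\|_q^{1-\tau}(\cM h)^\tau\ \text{ in }\Om,\qquad\tau=\frac n{n+q}.
\end{equation}

Define $q_0=2$ and $1/q_{j+1}=\tau(1/q_j+1/n)$. Then $1/q_{j+1}-1/q=\tau(1/q_j-1/q)$, so $q_j$ increases to $q$. Let $a_j=\|\nb v\|_{q_j,\infty}$; note that $a_0<\infty$. Since $\tau q_{j+1}\ge2n/(n+2)>1$, we have
\[
\|\cM h\|_{\tau q_{j+1},\infty}\le C\|h\|_{\tau q_{j+1},\infty}\le CMa_j .
\]
By Lemma \ref{CZ}(i), \eqref{hed} and Young's inequality,
\[
a_{j+1}\le C\big(\|\GG\|_{q_{j+1}}+\|\GG\|_q^{1-\tau}a_j^\tau\big)\le\tfrac12a_j+C\big(\|\GG\|_{q_{j+1}}+\|\GG\|_q\big).
\]
The constants do not depend on $j$, because $2\le q_j\le q$. Hence every $a_j$ is finite, and $\|\nb v\|_{q,\infty}\le\limsup_ja_j\le C\|\GG\|_q$.
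\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (ii) is Proposition \ref{hol}. For (i), let $1<p<n$ and $q=p'$. By \eqref{basic}, the operators $L:W_0^{1,p}\to W^{-1,p}$ and $L^*:W_0^{1,q}\to W^{-1,q}$ are bounded and adjoint to each other. Well-posedness means that the operator is an isomorphism, so the first two conditions are equivalent. Since $p_\bb<n'$, Theorem \ref{T1} covers $p>n'$. Let $q\ge n$ from now on, and note that $p>p_\bb$ is equivalent to $\al_\bb>1-n/q$.

If $\al_\bb>1-n/q$, Proposition \ref{high} gives a $q$-weak solution of \eqref{D} for every $\GG\in L^q$. It is unique because $W_0^{1,q}\subset W_0^{1,2}$.

Conversely, suppose that $L^*$ is an isomorphism for the exponent $q$. By the result of \cite{JK} quoted in Section \ref{S3}, the spaces $W_0^{1,r}$ and $W^{-1,r}$ are retracts of $L^r(\Om;\R^n)$ under maps independent of $r$. So they form complex interpolation scales. By Shneiberg's theorem \cite{Sh}, the set of interior parameters at which an operator between two such scales is invertible is open. Hence $L^*$ is an isomorphism for some exponent $\tilde q>q$.

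Let $w$ be a local solution in an admissible ball $B_R$, with oscillation $\omega$. We may assume $|w|\le\omega$, after subtracting a constant in the interior case. Take $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$, with $|\nb^k\eta|\le CR^{-k}$ for $k\le2$. By \eqref{cut}, $\eta w$ is the weak solution of \eqref{D} with
\[
\GG=-2w\nb\eta+\cN h,\qquad h=w\Delta\eta-w\bb\cdot\nb\eta .
\]
With $1/r=1/\tilde q+1/n$ we have $1<r<n$, and
\[
\|\GG\|_{\tilde q}\le C\omega R^{n/\tilde q-1}+C\|h\|_r\le C\omega R^{n/\tilde q-1}.
\]
So $\|\nb(\eta w)\|_{\tilde q}\le C\omega R^{n/\tilde q-1}$. Morrey's inequality now gives \eqref{osc} with $\al=1-n/\tilde q$. Thus $\al_\bb>1-n/q$.
\end{proof}

\subsection{Lorentz spaces and the endpoint}

\begin{proof}[Proof of Theorem \ref{T3} for bounded domains]
The solution operators of Theorem \ref{T2} for different exponents agree on common data, by uniqueness. Real interpolation gives the gradient bounds in (i), and $|u|\le CI_1|\nb u|$ gives the bound for $u$. Existence in (ii) is the case $p=n'$, $s=\infty$. Any solution as in (ii) lies in $W_0^{1,p}$ for $p_\bb<p<n'$, and is therefore unique.
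\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) for exterior domains]
\emph{Step 1: the dual estimate.} We claim that
\begin{equation}\label{n1}
\|S^*\GG\|_{n,1}\le C\|\GG\|_{n,1}\qquad(\GG\in L^2\cap L^{n,1}).
\end{equation}
Since $L^{n,1}$ is normable, the layer cake formula and approximation reduce this to the bound $\|\nb v\|_{n,1}\le C|E|^{1/n}$ for $|\GG|\le1_E$ with $E$ bounded.

Let $\R^n\setminus\Om\subset B_R$, and let $\eta\in C_c^\infty(B_{4R})$ equal $1$ on $B_{3R}$. Put $v_1=\eta v$ and $v_2=(1-\eta)v$. By Lemma \ref{bdd}, \eqref{cut} and \eqref{N},
\[
L^*v_i=\dv\GG_i,\qquad\GG_i\in L^2,\qquad\|\GG_i\|_{n,1}\le C|E|^{1/n}.
\]
Propositions \ref{hol} and \ref{high} on $\Om\cap B_{4R}$ give the required bound for $v_1$.

For $v_2$ we modify the drift so that it satisfies the sign condition on all of $\R^n$. Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $B_R$ and $\zeta=1$ outside $B_{2R}$. Put
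\[
\cc=\cN(|\bb||\nb\zeta|),\qquad\tilde\bb=\zeta\bb+\cc .
\]
By \eqref{N}, $\cc\in L^2\cap L^{n,1}$ and $\|\tilde\bb\|_{n,\infty}\le CM$. Moreover,
\[
\dv\tilde\bb=\zeta\dv\bb+\bb\cdot\nb\zeta+|\bb||\nb\zeta|\ge0\quad\text{in }\R^n .
\]
On the support of $v_2$ we have $\zeta=1$ and $\dv\cc=0$. Hence
\[
-\Delta v_2-\tilde\bb\cdot\nb v_2=\dv(\GG_2-v_2\cc)\quad\text{in }\R^n,
\]
and $\|v_2\cc\|_{n,1}\le C|E|^{1/n}$. Propositions \ref{hol} and \ref{high} on $\R^n$ give the bound for $v_2$. This proves \eqref{n1}.

Since $R$ may be arbitrarily large, the argument for $v_1$ also shows that, for such $\GG$, the gradient $\nb v$ lies in $L^q$ on bounded sets for some $q>n$.

\emph{Step 2: existence.} Let $u_j$ be the weak solution with datum $\FF1_{\{|\FF|\le j,\,|x|\le j\}}$. By \eqref{adj}, \eqref{n1} and $|u_j|\le CI_1|\nb u_j|$,
\[
\|u_j\|_{n/(n-2),\infty}+\|\nb u_j\|_{n',\infty}\le C\|\FF\|_{n',\infty}.
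\]
A weak-$*$ limit point has zero trace and satisfies the same bound. It solves \eqref{P}, because $\bb\cdot\nb\phi\in L^{n/2,1}$ for $\phi\in C_c^\infty(\Om)$.

\emph{Step 3: uniqueness.} Let $u$ be a solution in the stated class with $\FF=0$, and let $v$ be the weak solution of \eqref{D} with $\GG\in C_c^\infty(\Om;\R^n)$. For large $R$, let $\chi\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$, with $|\nb\chi|\le C/R$. By Step 1, $\chi v\in W_0^{1,q}(\Om\cap B_{2R})$ for some $q>n$, while $\chi u\in W_0^{1,q'}(\Om\cap B_{2R})$. Thus $\cB(u,\chi v)=0$ and $\cB(\chi u,v)=-\int\GG\cdot\nb u$. Subtracting,
\[
-\int\GG\cdot\nb u=\int u\,\nb v\cdot\nb\chi-\int v\,(\nb u-u\bb)\cdot\nb\chi .
\]
Let $A=B_{2R}\setminus B_R$. Since $u\in L^{n/(n-2),\infty}$ and $\nb u-u\bb\in L^{n',\infty}$, both $\|u\|_{L^{n'}(A)}$ and $\|\nb u-u\bb\|_{L^1(A)}$ are at most $CR$. So the right side is bounded by $C(\|\nb v\|_{L^n(A)}+\|v\|_{L^\infty(A)})$.

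As $R\to\infty$, the first term tends to zero by \eqref{n1}. The second does so because $v\in L^{2^*}$ and the local bound of Lemma \ref{loc} applies to $v^\pm$ on distant unit balls. Hence $\nb u=0$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
We have $g=\dv\cN g$ with $\|\cN g\|_{r^*,r}\le C\|g\|_r$, and $n'<r^*<n/(1-\al_\bb)$. By Theorem \ref{T3}(i) and H\"older's inequality,
\[
\|\bb\cdot\nb v\|_r\le CM\|\nb v\|_{r^*,r}\le C\|g\|_r .
\]
Apply the $W^{2,r}$-estimate for the Dirichlet Laplacian \cite[Theorem 9.15]{GT}.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S7}

After a translation and a dilation, we may assume $B_4\subset\Om$. Write $x=(x',x'')\in\R^2\times\R^{n-2}$. Fix $\eta=\eta_1(|x'|)\eta_2(x'')\in C_c^\infty(B_4)$ equal to $1$ where $|x'|\le1$ and $|x''|\le1$. If $\bb=\nb\varphi$ with $\varphi$ bounded on $B_4$, then
\begin{equation}\label{gauge}
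u=\eta e^\varphi\quad\text{solves \eqref{P} with}\quad\FF=-e^\varphi\nb\eta .
\end{equation}

\begin{proof}[Proof of (i)]
By \eqref{adj}, it suffices to bound from below the $L^q$-norms of both $S$ and $S^*$ for $2<q<n$. For $K>0$ and $0<\ell<\frac12$, let
\[
r=|x'|,\qquad\varphi=K\log\max(r,\ell),\qquad\bb=\nb\varphi .
\]
Since $\varphi$ is subharmonic, $\dv\bb\ge0$. Also $|\bb|=Kr^{-1}1_{\{r>\ell\}}$, so $\|\bb\|_{n,\infty}\le C\ell^{2/n-1}$. Here and below, constants do not depend on $\ell$. Fix $\al\in(0,1)$.

For $S$, take $K=\al$ and use \eqref{gauge}. Then $\|\FF\|_q\le C$, and integration over $\ell<r<2\ell$ gives $\|\nb u\|_q\ge c\,\ell^{\al-1+2/q}$.

For $S^*$, take $K=1/\al-\al$ and $\gamma=\al(1-\al)/(1+\al)\in(0,1)$. Define
\[
w=\frac{x_1}r\begin{cases}(1-\gamma)\ell^{\al-1}r,&r\le\ell,\\[2pt]
r^\al-\gamma\ell^{\al+1/\al}r^{-1/\al},&r\ge\ell .\end{cases}
\]
The exponents $\al$ and $-1/\al$ are the roots of $\lambda^2+K\lambda-1$, and $\gamma$ is chosen so that $w\in C^1$. Hence $L^*w=0$. Moreover, $|w|\le r^\al$ and $|\bb\cdot\nb\eta|\le C$. By \eqref{cut} and \eqref{N}, $v=\eta w$ solves \eqref{D} with $\|\GG\|_q\le C$. Integration over $r<\ell$ gives $\|\nb v\|_q\ge c\,\ell^{\al-1+2/q}$.

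If either norm were bounded by $C(1+M)^\kappa$ for some $\kappa\ge0$, letting $\ell\to0$ would give $(1-2/n)\kappa\ge1-2/q-\al$. Letting $\al\to0$, we find $\kappa\ge\theta(q)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Now let $x=r\omega$ with $\omega\in S^{n-1}$, and write $\nb_S$, $\dv_S$, $\Delta_S$ for the operators on the sphere. For large $K$, put
\[
\psi=\omega_n^2,\qquad f=-\frac{K\Delta_S\psi}{n-2}=\frac{2K(n\omega_n^2-1)}{n-2},\qquad
\bb=\frac{f\omega+K\nb_S\psi}r .
\]
Then $\dv\bb=r^{-2}((n-2)f+K\Delta_S\psi)=0$ away from the origin. Since $|\bb|\le CK/r$, this holds in $\R^n$, and $\|\bb\|_{n,\infty}\le C_1(n)K$. Take $K=M/C_1$.

The function $r^\al Y(\omega)$ is annihilated by $L^*$ away from the origin exactly when
\begin{equation}\label{sph}
\dv_S(e^{K\psi}\nb_SY)+\al(\al+n-2+f)\,e^{K\psi}Y=0 .
\end{equation}
Let $\lambda(\al)$ be the minimum of
\[
Q_\al(Y)=\int_{S^{n-1}}\big(|\nb_SY|^2-\al(\al+n-2+f)Y^2\big)e^{K\psi}
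\]
over odd $Y\in W^{1,2}(S^{n-1})$ with $\int Y^2e^{K\psi}=1$. It is continuous in $\al$, and $\lambda(0)>0$.

Consider $Y_0=\max(-1,\min(1,2\omega_n))$. Its gradient vanishes where $\psi>\frac14$. The function $f$ is negative only where $\psi<\frac13$, and $Y_0^2=1$ where $\psi>\frac34$. Therefore
\[
Q_\al(Y_0)\le Ce^{K/4}+\al\big(CKe^{K/3}-c\,e^{3K/4}\big),
\]
with $c,C>0$ depending only on $n$. For $\al=e^{-K/3}$ and large $K$, this is negative. So $\lambda(\al)=0$ for some $\al\in(0,e^{-K/3})$. As the coefficients are smooth and even, the corresponding minimizer $Y\ne0$ is a smooth odd solution of \eqref{sph}.

The function $r^\al Y$ belongs to $W^{1,2}(B_1)$, and a point has zero capacity. So it is a local solution in $B_1$. Its oscillation on $B_\rho$ is a positive multiple of $\rho^\al$. Hence $\al_\bb\le\al<e^{-c_0M}$, with $c_0=1/(3C_1)$.

For nonuniqueness, let $U=r^{2-n-\al}Z$ with $Z=e^{K\psi}Y$. Using $(n-2)f=-K\Delta_S\psi$, we compute for $x\ne0$
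\[
-LU=r^{-n-\al}\big[\dv_S(\nb_SZ-KZ\nb_S\psi)+\al(\al+n-2+f)Z\big],
\]
which vanishes by \eqref{sph}. The radial component of $\nb U-U\bb$ is odd and of size $O(r^{1-n-\al})$. So its integral against a test function over $\partial B_\varepsilon$ is $O(\varepsilon^{1-\al})$, and $LU=0$ holds across the origin.

Thus $L(\eta U)\in C_c^\infty(\Om)$. Let $u\in W_0^{1,2}(\Om)$ be the weak solution with this right-hand side. Then $\eta U-u$ solves the homogeneous problem and lies in $W_0^{1,p}$ for all $p<n/(n-1+\al)$. It is nonzero because $\eta U\notin W^{1,2}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $x_k=2^{-k}e_1$, $r_k=8^{-k}$, and
\[
\varphi_k(x)=-\big(1+|x-x_k|^2/r_k^2\big)^{-(n-2)/2},\qquad
\varphi=\varepsilon\sum_{k\ge1}\varphi_k,\qquad\bb=\nb\varphi .
\]
Each $\varphi_k$ is subharmonic, takes values in $[-1,0)$, and satisfies
\[
|\nb\varphi_k|\le Cr_k^{n-2}(r_k+|x-x_k|)^{1-n}.
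\]
The balls $D_k=B_{2^{-k-2}}(x_k)$ are disjoint, and $|\varphi_k|+|\nb\varphi_k|\le C2^{-k}$ outside $D_k$. So $\varphi$ is bounded and subharmonic, and
\[
\bb=\varepsilon\sum_k1_{D_k}\nb\varphi_k+O(\varepsilon).
\]
Also, $\varphi$ is smooth away from $0$. The set $\{|\nb\varphi_k|>\lambda\}$ is empty unless $r_k<C/\lambda$, and its measure is at most $C(r_k^{n-2}/\lambda)^{n/(n-1)}$. These measures sum to at most $C\lambda^{-n}$. Hence \eqref{H} holds for small $\varepsilon$.

By \eqref{gauge}, $u=\eta e^\varphi$ is the weak solution for a datum $\FF\in C_c^\infty$. By scaling, $\int_{D_k}|\nb\varphi_k|^n\ge c>0$ for every $k$, so $\nb u\notin L^n(B_1)$. By dominated convergence, $\varphi(x_k)\to\varphi(0)-\varepsilon$ and $\varphi(-x_k)\to\varphi(0)$. So $u$ has no continuous representative. Finally, a $p$-weak solution with $p\ge n$ would be a weak solution, and hence equal to $u$.
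\end{proof}

\end{document}
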